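\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\usepackage[bf,small]{titlesec}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=1pt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Connectivity keeping paths in $k$-strong digraphs:\\ the sharp dependence on $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

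\begin{document}

\maketitle

\begin{abstract}
Mader conjectured that minimum semidegree $2k+m-1$ in a $k$-strong digraph forces a dipath of order $m$ whose vertices can be deleted without destroying $k$-strong connectivity.
This is true for $k=1$ but was recently disproved in general, and for $k\ge2$ the best known sufficient semidegree is $\min\{2km,\,15k+33m-32\}$.
We prove that semidegree $2k+1000m^4$ suffices for all $k$ and $m$.
Thus Mader's bound is correct up to an additive term that does not depend on $k$.
We also show that no bound of this form holds for the related problem of Mader on simultaneous vertex deletion.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Chartrand, Kaugars, and Lick~\cite{CKL72}, a $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor$ stays $k$-connected after the deletion of a suitable vertex.
Mader~\cite{Mader10} showed that a whole path of order $m$ can be deleted once the degree bound is raised by $m-1$.
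In particular, the extra cost of deleting a path instead of a vertex is independent of $k$.

Call a subdigraph $F$ of a $k$-strong digraph $D$ \emph{removable} if $D-V(F)$ is $k$-strong.
Let $g_k(m)$ be the least integer such that every $k$-strong digraph $D$ with minimum semidegree $\delta^0(D)\ge g_k(m)$ has a removable dipath of order $m$.
Mader proved that $g_k(1)=2k$~\cite{Mader91}, noted that $g_k(m)\ge 2k+m-1$~\cite{Mader12}, and predicted that digraphs behave like graphs.

\begin{conjecture}[Mader~{\cite[Conjecture~2]{Mader12}}]\label{conj:mader}
For all positive integers $k$ and $m$, we have $g_k(m)=2k+m-1$.
\end{conjecture}

Chu, Park, and Ryu~\cite{CPR26} settled the case $k=1$.
Lin and Liu~\cite[Theorem~1.1]{LL26} then disproved the conjecture.
Their examples give $g_k(m)\ge 2k+\lfloor 3m/2\rfloor-2$ whenever $m\ge4$ and $k\ge 2m$.
Two general upper bounds are known, the first due to Lin and Liu and the second to Ma et al.

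\begin{theorem}[see~{\cite[Section~3.5]{LL26}}]\label{thm:known}
For $k\ge2$ and $m\ge1$, we have $g_k(m)\le\min\{2km,\ 15k+33m-32\}$.
\end{theorem}

For every $m\ge2$, these bounds and their refinements in~\cite{LL26} exceed the conjectured value by a multiple of $k$.
They leave open the qualitative content of Conjecture~\ref{conj:mader}, namely that the extra cost of a dipath does not grow with the connectivity.
Our main result establishes this.

\begin{theorem}\label{thm:main}
Let $k$ and $m$ be positive integers.
Every $k$-strong digraph $D$ with $\delta^0(D)\ge 2k+1000m^4$ has a removable dipath of order $m$.
\end{theorem}

Hence $g_k(m)=2k+O(1)$ for each fixed $m$, and Conjecture~\ref{conj:mader} holds asymptotically whenever $m=o(k^{1/4})$.
The term $2k$ is best possible.
We do not expect the same of $m^4$, and Theorem~\ref{thm:known} remains the better bound when $m$ is large compared with $k$.
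We do not know whether $g_k(m)=2k+O(m)$.

The bound $2km$ comes from a stronger statement, which answers another question of Mader~\cite{Mader17}.
If $D$ is $k$-strong and $\delta^0(D)\ge 2k\ell+d$, then $D$ has a nonempty subdigraph of minimum outdegree or minimum indegree at least $d$ in which \emph{every} set of at most $\ell$ vertices is removable~\cite[Theorem~1.2]{LL26}.
Theorem~\ref{thm:main} cannot be reached in this way.
The next proposition shows that $2k\ell+d$ cannot be replaced by $2k+f(\ell,d)$, even for $\ell=2$ and $d=1$.
Its cyclic arrangement of blocks is borrowed from~\cite[Section~2]{LL26}.

\begin{proposition}\label{prop:example}
Let $c\ge2$ and $k=c(2^c-1)$.
There is a $k$-strong digraph $D$ with $\delta^0(D)\ge 2k+c-2$ in which every dicycle contains a nonremovable set of at most two vertices.
\end{proposition}

\begin{proof}
Let $a_j=c2^{c-j}$ for $1\le j\le c$, and let $i$ range over the integers modulo $2k+c$.
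The vertex set consists of a set $Q$ of vertices $h_i$ and of disjoint blocks $X_i=U_i\cup T_{i,1}\cup\dots\cup T_{i,c}$, where $|U_i|=k-1$ and $|T_{i,j}|=a_j+1$.
Partition $U_{i+1}\cup\{h_{i+1}\}$ into sets $S_{i,j}$ of size $a_j$.
Omitting loops, take all arcs from $Q$ to $V(D)$, from $U_i$ to $X_i$, and from $T_{i,j}$ to $U_i\cup T_{i,1}\cup\dots\cup T_{i,j}\cup S_{i,j}$.
Since $a_j=c+\sum_{l>j}a_l$, we have $\delta^0(D)\ge2k+c-2$.

Every nonempty $L\subseteq X_i$ has at least $k$ out-neighbors outside $L$.
Indeed, these include $T_{i,j}$ or $S_{i,j}$ for each $j$ if $L$ meets $U_i$, and they include $U_i$ and some $S_{i,j}$ otherwise.
So after fewer than $k$ vertices are deleted, each remaining vertex of $X_i$ reaches $U_{i+1}\cup\{h_{i+1}\}$.
Some set $X_i\cup\{h_{i+1}\}$ is intact, and all its vertices reach $h_{i+1}$.
Thus every remaining vertex reaches $Q$, and $D$ is $k$-strong.

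As $X_i$ has only $k$ out-neighbors, no vertex of $Q\cup\bigcup_iU_i$ is removable.
A dicycle avoiding these vertices lies in one set $T_{i,j}$.
No pair in $T_{i,j}$ is removable, because $T_{i,j}$ lies among the $k+1$ out-neighbors of $X_i\sm T_{i,j}$.
\end{proof}

To prove Theorem~\ref{thm:main}, we find a set of vertices with about $k$ out-neighbors in which the rest of $D$ needs only about $k$ vertices.
This step extends Mader's theorem on critical vertices in fragments~\cite{Mader17} to separators that are only nearly minimum, and its count follows the same lines as~\cite[Section~4]{LL26}.
The main new step is to grow the dipath outward through a chain of nested subsets, one subset per vertex.
The chain is chosen so that the usable vertices on the boundary of each subset compensate for the vertices inside it that have become critical.

Section~\ref{sec:prelim} sets up the local structures, which we call frames.
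Section~\ref{sec:cohesive} finds the dipath when the sets with few out-neighbors all overlap, and Section~\ref{sec:plain} deals with the case in which they do not.
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
The only outside result used is Menger's theorem.

\section{Notation and preliminaries}\label{sec:prelim}

Digraphs are finite and have neither loops nor parallel arcs, but may contain dicycles of length two.
A digraph is \emph{$k$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted.
Its \emph{minimum semidegree} is the least of all its indegrees and outdegrees.
From now on we fix $m$ and put
\[
\sigma=3m^3.
\]

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with an in-neighbor in $X$, and let $N[X]=X\cup N(X)$.
The sets $N^-(X)$ and $N^-[X]$ are defined in the same way in the reverse digraph.
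The indicator functions satisfy
\begin{equation}\label{eq:submod}
\mathbf 1_{N(X\cap Y)}+\mathbf 1_{N(X\cup Y)}\le \mathbf 1_{N(X)}+\mathbf 1_{N(Y)},
\end{equation}
so $X\mapsto|N(X)\sm W|$ is submodular for every $W$.
An \emph{$(X,Y)$-dipath} meets $X$ exactly in its initial vertex and $Y$ exactly in its terminal vertex. A single vertex of $X\cap Y$ is such a dipath.
For $z\notin T$, a \emph{$(z,T)$-fan} consists of $|T|$ dipaths, one from $z$ to each vertex of $T$, any two of which share only $z$.

\begin{definition}\label{def:frame}
Let $G$ be a digraph, let $S$ be a set of vertices of outdegree $0$, and let $A\subseteq V(G)\sm S$ be a nonempty set that no arc enters from outside.
A \emph{side} is a subset of $V(G)\sm S$ that meets $A$, and the \emph{excess} of a side $L$ is $\ex(L)=|N(L)|-|S|$.
The triple $(G,S,A)$ is a \emph{frame} if every side has nonnegative excess.
A frame is \emph{plain} if $A=V(G)\sm S$.
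\end{definition}

Fix a frame $(G,S,A)$.
The side $V(G)\sm S$ has excess $0$.
If $L$, $M$, and $L\cap M$ are sides, then
\begin{equation}\label{eq:uncross}
\ex(L\cap M)\le\ex(L\cap M)+\ex(L\cup M)\le\ex(L)+\ex(M).
\end{equation}
A side is \emph{extreme} if it contains no side of smaller excess.
A \emph{core} of a side $Y$ is a side of minimum excess contained in $Y$. Every core is extreme.
For $W\subseteq A$, a side $L$ is \emph{$W$-deficient} if $L\cap W=\emptyset$ and $|N(L)\sm W|<|S|$.
We call $W$ \emph{safe} if no side is $W$-deficient, and we call a dipath safe if its vertex set is.
The empty set is safe.

\begin{lemma}\label{lem:menger}
Let $Z$ be a side, let $z\in Z\cap A$, and let $W\subseteq A$.
\begin{enumerate}
\item Let $T\subseteq N(Z)$. If $|N(M)\cap(Z\cup T)|\ge|T|$ for every side $M\subseteq Z$, then $G[Z\cup T]$ has a $(z,T)$-fan. This condition holds for every $T\subseteq N(Z)$ when $Z$ is extreme.
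\item If $W$ is safe and disjoint from $Z$, then $G-(Z\cup W)$ has $|S|$ disjoint dipaths from $N(Z)$ to $S$.
\item If $G-W$ has a $(z,S)$-fan, then no $W$-deficient side contains $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the fan in (i) does not exist, then by Menger's theorem fewer than $|T|$ vertices separate $z$ from $T$ in $G[Z\cup T]$, and the vertices still reachable from $z$ form a side violating the condition.
If $Z$ is extreme, then the condition follows from $N(M)\subseteq N[Z]$ and $|N(M)|\ge|N(Z)|$.
If (ii) fails, then fewer than $|S|$ vertices outside $Z$ separate $Z$ from $S$ in $G-W$, and the vertices still reachable from $Z$ form a $W$-deficient side.
For (iii), each dipath of the fan meets $N(L)$ whenever $L$ is a side containing $z$.
\end{proof}

For an extreme side $Y$, let $G_Y$ be obtained from $G$ by deleting all arcs that enter $Y$ from outside.
We write $N_Y$ for $N$ in $G_Y$, and put $\ex_Y(L)=|N_Y(L)|-|S|$.

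\begin{lemma}\label{lem:subframe}
If $Y$ is an extreme side, then $(G_Y,S,Y\cap A)$ is a frame.
\end{lemma}

\begin{proof}
No arc of $G_Y$ enters $Y\cap A$, and $N_Y$ agrees with $N$ on subsets and on supersets of $Y$.
So if $L\subseteq V(G)\sm S$ meets $Y\cap A$, then submodularity in $G_Y$ gives $\ex_Y(L)\ge\ex(L\cap Y)+\ex(L\cup Y)-\ex(Y)\ge0$.
\end{proof}

We will shrink a side an unbounded number of times, and the following parameter keeps its excess under control.
For $0<\eps\le1$, the \emph{defect} of a side $Y$ is
\[
\df_\eps(Y)=\max_{Y\subseteq Z\subseteq V(G)\sm S}\bigl(\ex(Y)-\ex(Z)-\eps|N(Y)\cap Z\cap A|\bigr).
\]
It does not increase with $\eps$. Considering $Z=Y$ and $Z=V(G)\sm S$, we obtain
\begin{equation}\label{eq:defect}
0\le\df_\eps(Y)\le\ex(Y)\le\df_\eps(Y)+\eps|N(Y)|.
\end{equation}

\begin{lemma}\label{lem:shrink}
Let $Y$ be an extreme side, let $G'$ be $G$ or $G_Y$, and write $N'$ for $N$ in $G'$.
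Let $L\subseteq V(G)\sm S$ meet $Y\cap A$, and put $t=|N'(L)|-|S|$.
\begin{enumerate}
\item There is an extreme side $Y^*\subseteq Y\cap L$ with $\ex(Y^*)\le\ex(Y)+t$ and $\df_\eps(Y^*)\le\df_\eps(Y)+t$.
\item If $\eps|N'(L)\cap Y\cap A|>t$, then there is an extreme side $Y^*\subsetneq Y$ with $\ex(Y^*)\le\ex(Y)+t$ and $\df_\eps(Y^*)\le\df_\eps(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the vertices of $A$ weight $1-\eps$ and all other vertices weight $1$, and let $w$ denote total weight.
For every side $X$,
\begin{equation}\label{eq:weight}
\df_\eps(X)=\max_{X\subseteq Z\subseteq V(G)\sm S}\bigl(w(N(X)\cap Z)-|N(Z)\sm N(X)|\bigr).
\end{equation}

\begin{claim}\label{clm:core}
If $X^*$ is a core of a side $X$, then $\df_\eps(X^*)\le\df_\eps(X)$.
\end{claim}

\begin{proof}
Every $M$ with $X^*\subseteq M\subseteq X$ has $|N(M)|\ge|N(X^*)|$.
By Menger's theorem, there are disjoint dipaths in $G[N[X]\sm X^*]$, one starting at each vertex of $N(X^*)$, that end in $N(X)$.
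Since no arc enters $A$, weights do not decrease along these dipaths.

Let $X^*\subseteq Z\subseteq V(G)\sm S$ and $C=N(Z)\sm N(X^*)$.
Each of the dipaths that starts in $Z$ either meets $C\cap N[X]$ or ends in $N(X)\cap Z$.
Hence $w(N(X^*)\cap Z)\le|C\cap N[X]|+w(N(X)\cap Z)$.
By~\eqref{eq:weight} for the superset $X\cup Z$ of $X$, the last term is at most $\df_\eps(X)+|C\sm N[X]|$.
So $w(N(X^*)\cap Z)-|C|\le\df_\eps(X)$.
\end{proof}

\begin{claim}\label{clm:meet}
Suppose that $|N'(L)|-|N'(L')|-\eps|N'(L)\cap L'\cap Y\cap A|\le s$ whenever $L\subseteq L'\subseteq V(G)\sm S$.
Then $\df_\eps(Y\cap L)\le\df_\eps(Y)+s$.
\end{claim}

\begin{proof}
Let $Y\cap L\subseteq Z\subseteq V(G)\sm S$, and put $C=N(Z)\sm N(Y\cap L)$ and $T=N'(L)$.
Each vertex of $N(Y\cap L)$ lies in $N(Y)\cap L$ or in $T\cap N[Y]$, so
\[
w(N(Y\cap L)\cap Z)\le w(N(Y)\cap Z\cap L)+w(T\cap Z\cap N[Y]).
\]
A vertex of $N(Z\cap L)\sm N[Y]$ lies in $L\cup T$.
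It lies in $C$ if it is outside $Z$, and in $T$ otherwise.
Thus~\eqref{eq:weight} for the superset $Y\cup(Z\cap L)$ of $Y$ gives
\[
w(N(Y)\cap Z\cap L)\le\df_\eps(Y)+|C\cap(L\cup T)|+|(T\cap Z)\sm N[Y]|.
\]
The hypothesis for $L'=L\cup Z$ gives
\[
w(T\cap Z\cap N[Y])+|(T\cap Z)\sm N[Y]|\le|T\cap Z|-\eps|T\cap Z\cap Y\cap A|\le s+|C\sm(L\cup T)|.
\]
Together, the three inequalities yield $w(N(Y\cap L)\cap Z)\le\df_\eps(Y)+s+|C|$.
\end{proof}

By Lemma~\ref{lem:subframe}, we have $|N'(L')|\ge|S|$ whenever $L\subseteq L'\subseteq V(G)\sm S$.
So Claim~\ref{clm:meet} applies with $s=t$, and submodularity in $G'$ gives $\ex(Y\cap L)\le\ex(Y)+t$.
By Claim~\ref{clm:core}, a core of $Y\cap L$ satisfies (i).

For (ii), let $T_0=N'(L)\cap Y\cap A$, and choose $L^*$ with $L\subseteq L^*\subseteq V(G)\sm S$ to minimize $|N'(L^*)|+\eps|T_0\cap L^*|$.
Comparison with $L$ gives $|N'(L^*)|\le|N'(L)|$ and $\eps|T_0\cap L^*|\le t<\eps|T_0|$.
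Hence $\ex(Y\cap L^*)\le\ex(Y)+t$ and $Y\cap L^*\ne Y$.
Since $T_0\sm L^*\subseteq N'(L^*)$, the choice of $L^*$ shows that Claim~\ref{clm:meet} applies to $L^*$ with $s=0$.
A core of $Y\cap L^*$ satisfies (ii).
\end{proof}

\section{Dipaths in cohesive frames}\label{sec:cohesive}

A side is \emph{thin} if its excess is less than $m$.
If $|W|\le m$, then every $W$-deficient side is thin.

\begin{definition}
A frame $(G,S,A)$ is \emph{cohesive} if $L\cap M\cap A\ne\emptyset$ for every thin side $L$ and every side $M$ with $\ex(M)\le\sigma$.
\end{definition}

\begin{lemma}\label{lem:cohesive}
Let $(G,S,A)$ be a cohesive frame and let $U\subseteq A$.
If every vertex of $A$ has outdegree at least $|N(A)|+|U|+(m+2)\sigma$, then $G[A\sm U]$ has a safe dipath of order $m$.
\end{lemma}

\begin{proof}
Suppose not.
We first construct extreme sides $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{m-1}$.

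Start with $Y=V(G)\sm S$, and repeat the following $m$ times: choose a thin side $L$ maximizing $|(U\cap Y)\sm L|$, and replace $Y$ by $Y\cap L$.
By cohesion and~\eqref{eq:uncross}, $Y$ remains a side of excess at most $m^2-m$.
Let $Z_0$ be a core of the final set $Y$, and let $r$ be the maximum of $|(U\cap Z_0)\sm L|$ over all thin sides $L$.
Each of the $m$ rounds removed at least $r$ vertices of $U$, so
\begin{equation}\label{eq:U}
|U\cap Z_0|\le|U|-mr.
\end{equation}

For a side $Y$, let $n(Y)$ be the maximum of $|N(L)\cap Y\cap A|$ over all thin sides $L$, and put $\eps(Y)=m/\max\{n(Y),m\}$.
Call $Y$ \emph{good} if it is extreme and $\df_{\eps(Y)}(Y)\le m^2-m$.
By~\eqref{eq:defect}, $Z_0$ is good.
Suppose that $Y$ is good, $\ex(Y)\le\sigma$, and $n(Y)>m$.
A thin side attaining $n(Y)$ meets $Y\cap A$, so Lemma~\ref{lem:shrink}(ii) applies to it with $G'=G$ and $\eps=\eps(Y)$.
Since $\eps(Y)$ does not decrease when $Y$ shrinks, we obtain a good side $Y^*\subsetneq Y$ with $\ex(Y^*)<\ex(Y)+m$.

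For $1\le j<m$, we obtain $Z_j$ from $Z_{j-1}$ by repeating this operation until
\begin{equation}\label{eq:band}
n(Z_j)\le m\qquad\text{or}\qquad\ex(Z_j)\ge\ex(Z_{j-1})+2m^2.
\end{equation}
For each $j$ the excess grows by less than $3m^2$.
It therefore never exceeds $\sigma$, and the construction is well defined.

Let $W\subseteq A$ be safe with $|W|<m$.
Call a side $L$ \emph{$W$-tight} if $L\cap W=\emptyset$ and $|N(L)\sm W|=|S|$.
The degree condition gives $|A|>m$, so $V(G)\sm(S\cup W)$ is $W$-tight.
All $W$-tight sides are thin.
Hence the intersection of two of them is a side, and it is $W$-tight by submodularity.
So there is a smallest $W$-tight side, which we denote by $L_W$.
If $y\in A\sm W$ and $W\cup\{y\}$ is not safe, then $y\in N(L')$ for some $W$-tight side $L'$, and in particular $y\notin L_W$.

By~\eqref{eq:uncross}, the side $Z_{m-1}\cap L_\emptyset\cap A$ has at most $|N(A)|+\sigma$ out-neighbors.
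By the degree condition, it has more than $|U|$ vertices.
Choose a vertex $v_1\notin U$ in it.
Then $\{v_1\}$ is safe.
Now let $P=v_1\cdots v_i$ be a safe dipath in $G[A\sm U]$ with $i<m$ and $v_i\in Z_{m-i}$.
We will extend $P$ to a safe dipath in $G[A\sm U]$ by a vertex of $Z_{m-i-1}$.
By induction, this gives the desired contradiction.

Put $W=V(P)$, $L=L_W$, $T=N(L)\sm W$, $Z=Z_{m-i}$, $Z'=Z_{m-i-1}$, and $n=n(Z)$.
There is a vertex $p\in N(L)\cap W$, since otherwise $L$ is $\emptyset$-tight and contains $v_1$.
By Lemma~\ref{lem:menger}(ii), $G-(L\cup W)$ has $|S|$ disjoint dipaths from $T$ to $S$, which we call \emph{lanes}.
Every $W$-tight side $L'$ contains $L$, so every lane meets $N(L')\sm W$.
Thus all of $N(L')\sm W$ lies on the lanes, and
\begin{equation}\label{eq:offlane}
W\cup\{y\}\text{ is safe for every }y\in A\text{ that is on no lane.}
\end{equation}

Every side $M\subsetneq L$ has $N(M)\sm W\subseteq L\cup T$ and $|N(M)\sm W|\ge|S|+1$.
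By Lemma~\ref{lem:menger}(i), if $T'=T$ or $T'=(T\sm\{b\})\cup\{p\}$ for some $b\in T$, then
\begin{equation}\label{eq:fan}
G[L\cup T']\text{ has a }(z,T')\text{-fan for every }z\in L\cap A.
\end{equation}
A \emph{piece} is a maximal subdipath of a lane with all its vertices in $(Z\cap A)\sm U$.

\begin{claim}\label{clm:pieces}
There are at most $n+\sigma+r$ pieces, and each contains at most $m$ out-neighbors of $v_i$.
\end{claim}

\begin{proof}
By cohesion, there is a vertex $z\in L\cap Z\cap A$.
By~\eqref{eq:fan}, the lanes extend to a $(z,S)$-fan.
Each dipath of this fan leaves $Z$ once more often than it enters $Z$, and all these departures use distinct vertices of $N(Z)$.
So at most $\ex(Z)\le\sigma$ arcs of the lanes enter $Z$.
At most $n$ pieces start in $T$.
The initial vertex of any other piece has a predecessor on its lane.
This predecessor lies in $A$, and hence lies outside $Z$ or in $(U\cap Z)\sm L$.
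These two cases account for at most $\sigma$ and $r$ pieces, respectively.

Suppose that a piece contains $m+1$ out-neighbors of $v_i$, and let $y$ be the last one.
Let $Q$ be the subdipath formed by the $m$ vertices preceding $y$ on the piece, and let $b$ be the initial vertex of its lane.
For any $z\in L\cap A$, take the fan given by~\eqref{eq:fan} for $T'=(T\sm\{b\})\cup\{p\}$.
Continue from $p$ along $P$ to $v_i$, then to $y$, and then along the lane of $y$.
Continue from the other vertices of $T'$ along their lanes.
This gives a $(z,S)$-fan in $G-V(Q)$.
A $V(Q)$-deficient side would be thin and so would meet $L\cap A$, contrary to Lemma~\ref{lem:menger}(iii).
Thus $Q$ is a safe dipath of order $m$ in $G[A\sm U]$, a contradiction.
\end{proof}

\begin{claim}\label{clm:R}
The set $R=N(Z)\cap L\cap Z'\cap A$ has at least $m(n-m)$ vertices.
\end{claim}

\begin{proof}
We may assume that $n>m$.
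Let $M=L\cap Z'$.
Then $M\cap Z$ is a side, and $Z$ is extreme.
By~\eqref{eq:uncross}, we have $\ex(Z\cup M)\le\ex(M)\le\ex(Z')+m$.
Since $Z$ is good,~\eqref{eq:band} gives
\[
\frac mn|R|\ge\ex(Z)-\ex(Z\cup M)-(m^2-m)\ge m^2.\qedhere
\]
\end{proof}

Every out-neighbor of $v_i$ lies in $N[Z\cap A]$.
We have $|N(Z\cap A)|\le|N(A)|+\sigma$ by~\eqref{eq:uncross}, and $R\subseteq N(Z\cap A)$ because no arc enters $A$.
Discard the out-neighbors of $v_i$ that lie in $N(Z\cap A)\sm R$, in $U\cap Z_0$, in $W$, or on a piece.
By~\eqref{eq:U} and the two claims, their number is at most
\[
\bigl(|N(A)|+\sigma-m(n-m)\bigr)+(|U|-mr)+m+m(n+\sigma+r)<|N(A)|+|U|+(m+2)\sigma.
\]
So some out-neighbor $y$ remains.
It lies in $(Z\cap A)\cup R\subseteq Z'\cap A$ and outside $U\cup W$.
It is on no lane, since $R\subseteq L$ and $y$ is on no piece.
By~\eqref{eq:offlane}, $v_1\cdots v_iy$ is the required extension.
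\end{proof}

\section{From cohesive frames to plain frames}\label{sec:plain}

Throughout this section, $(G,S,A)$ is a plain frame.
Without cohesion we aim for a weaker conclusion, which protects only the dipaths that enter $A$ through a given set $U$.

\begin{definition}
A \emph{pair} $(Y,U)$ consists of sets $U\subseteq Y\subseteq A$.
For $W\subseteq Y\sm U$, a $W$-deficient side $L$ \emph{traps} $(Y,U)$ if
\[
|N[L]\cap U|>|(N(L)\cap Y)\sm W|.
\]
A \emph{solution} for $(Y,U)$ is a dipath $P$ of order $m$ in $G[Y\sm U]$ such that no $V(P)$-deficient side traps $(Y,U)$.
A pair $(Y^*,U^*)$ \emph{refines} $(Y,U)$ if $Y^*\sm U^*\subseteq Y\sm U$ and, for every $W\subseteq Y^*\sm U^*$, each $W$-deficient side that traps $(Y,U)$ also traps $(Y^*,U^*)$.
\end{definition}

A side that traps $(Y,U)$ meets $U$.
Refinement is transitive, and a solution for a refinement of $(Y,U)$ is a solution for $(Y,U)$.

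\begin{lemma}\label{lem:transfer}
Let $(Y,U)$ be a pair in which $Y$ is an extreme side, and let $Y^*\subseteq Y$.
Let $U^*$ be the set of terminal vertices of a largest family of disjoint $(U,Y^*)$-dipaths in $G[Y]$.
Then $(Y^*,U^*)$ refines $(Y,U)$, and $|U^*|\le|U|$.
\end{lemma}

\begin{proof}
Clearly $|U^*|\le|U|$ and $U\cap Y^*\subseteq U^*$.
By Menger's theorem, some set $C$ consisting of one vertex from each dipath of the family separates $U$ from $Y^*$ in $G[Y]$.
Let $M$ be the set of vertices reachable from $U\sm C$ in $G[Y]-C$.
Then $U\subseteq M\cup C$ and $N(M)\cap Y\subseteq C$.
Moreover, $M$ is disjoint from $Y^*$ and from the segments of our dipaths that lead from $C$ to $U^*$.

Let $W\subseteq Y^*\sm U^*$, and let $L$ be a $W$-deficient side that does not trap $(Y^*,U^*)$.
A segment that starts in $N[L]$ either meets $(N(L)\cap Y)\sm(M\cup Y^*)$ or ends in $N[L]\cap U^*$.
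Since $|N[L]\cap U^*|\le|(N(L)\cap Y^*)\sm W|$, we obtain
\begin{equation}\label{eq:transfer}
|N(L)\cap M|+|N[L]\cap C|\le|(N(L)\cap Y)\sm W|.
\end{equation}
Let $L'=(L\sm Y)\cup(L\cap M)$.
Then $N_Y(L')\subseteq(N(L)\sm Y)\cup(N(L)\cap M)\cup(N[L]\cap C)$, so $|N_Y(L')|\le|N(L)\sm W|<|S|$.
By Lemma~\ref{lem:subframe}, $L'$ does not meet $Y$, that is, $L\cap M=\emptyset$.
Hence the left side of~\eqref{eq:transfer} is at least $|N[L]\cap U|$, and $L$ does not trap $(Y,U)$.
\end{proof}

The next lemma loses a factor of order $m$ on $|S|$, as does~\cite[Theorem~1.2]{LL26}.
We will apply it only after reducing to a frame in which $S$ is small.

\begin{lemma}\label{lem:few}
Let $U\subseteq A$, and suppose that every vertex of $A$ has outdegree at least $(m+1)|S|+|U|+m$.
Then $G[A\sm U]$ has a dipath $P$ of order $m$ such that, for all $U'\subseteq U$ and $S'\subseteq S$ of equal size, $G-V(P)$ has $|U'|$ disjoint $(U',S')$-dipaths.
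\end{lemma}

\begin{proof}
Put $\eps=m/(m+1)$.
Let $Y$ be a minimal extreme side with $\df_\eps(Y)=0$, which exists since $A$ is extreme and has defect $0$.
By~\eqref{eq:defect}, we have $|N(Y)|\le(m+1)|S|$.
Lemma~\ref{lem:transfer} gives a refinement $(Y,U^*)$ of $(A,U)$ with $|U^*|\le|U|$.
Every vertex of $Y$ has at least $m$ out-neighbors in $Y\sm U^*$, so $G[Y\sm U^*]$ has a dipath $P$ of order $m$.
Let $W=V(P)$.

Let $L$ be a side meeting $Y$, and put $j=|N_Y(L)\cap W|$.
By Lemma~\ref{lem:shrink}(ii) with $G'=G_Y$ and the minimality of $Y$, we have $\ex_Y(L)\ge\eps j>j-1$.
So $|N(L)\sm W|\ge|N_Y(L)\sm W|\ge|S|$.
Thus $P$ is a solution for $(Y,U^*)$, and hence for $(A,U)$.

Suppose that a set $X$ with $|X|<|U'|=|S'|$ separates $U'$ from $S'$ in $G-W$.
Let $L$ consist of the vertices of $A$ that are reachable from $U'\sm X$ in $G-(W\cup X)$.
Then $N(L)\sm W\subseteq X\cup(S\sm S')$, so $L$ is $W$-deficient.
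The disjoint sets $(N(L)\cap A)\sm W$ and $U'\sm N[L]$ both lie in $X$, so $L$ traps $(A,U)$.
This is a contradiction, and Menger's theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:plain}
Let $U_0\subseteq A$ and $K\ge\max\{|S|,|U_0|,80m\sigma\}$.
If every vertex of $A$ has outdegree at least $2K+163m\sigma$, then $(A,U_0)$ has a solution.
\end{proposition}

\begin{proof}
Put
\[
h=\frac K{40m}\ge2\sigma,\qquad\eps=\frac\sigma h\le\frac12,\qquad\psi(e)=\frac e2+m\min\{e,4h\}.
\]
Among the refinements $(Y,U)$ of $(A,U_0)$ in which $Y$ is an extreme side, choose one that minimizes $\df_\eps(Y)+\psi(|U|)$ and, subject to this, minimizes $|Y|$.
It suffices to find a solution for $(Y,U)$.
Since $(A,U_0)$ is a candidate,
\[
\df_\eps(Y)+\psi(|U|)\le\psi(K)=K/2+4mh=0.6K.
\]
If $|U|\ge4h$, this gives $\df_\eps(Y)+|U|/2\le K/2$, and otherwise $\psi(|U|)\ge|U|$.
In both cases $\df_\eps(Y)+|U|\le K$.
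By~\eqref{eq:defect}, we have $|N(Y)|\le K+\df_\eps(Y)+\eps|N(Y)|$.
Hence $|N(Y)|\le4K$, and then
\begin{equation}\label{eq:NY}
|N(Y)|\le K+\df_\eps(Y)+160m\sigma.
\end{equation}

Suppose first that the frame $(G_Y,S,Y)$ is cohesive.
Since $|N(Y)|+|U|+(m+2)\sigma\le2K+163m\sigma$, Lemma~\ref{lem:cohesive} gives a dipath $P$ of order $m$ in $G[Y\sm U]$ that is safe in this frame.
Then no $V(P)$-deficient side of $(G,S,A)$ meets $Y$, so $P$ is a solution.

We may therefore assume that $(G_Y,S,Y)$ has sides $L_1$ and $L_2$ with
\[
\ex_Y(L_1)<m,\qquad\ex_Y(L_2)\le\sigma,\qquad L_1\cap L_2\cap Y=\emptyset.
\]
By passing to cores, we may assume that both are extreme in that frame.
Let $i\in\{1,2\}$.
We have $\eps|N_Y(L_i)\cap Y|\le\ex_Y(L_i)$, since otherwise Lemmas~\ref{lem:shrink}(ii) and~\ref{lem:transfer} contradict the choice of $(Y,U)$.
Thus $|N_Y(L_i)\cap Y|\le h$.
Lemma~\ref{lem:shrink}(i) gives an extreme side $Y_i\subseteq L_i\cap Y$ of $(G,S,A)$ with
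\begin{equation}\label{eq:Yi}
\ex(Y_i)\le\ex(Y)+\ex_Y(L_i)\qquad\text{and}\qquad\df_\eps(Y_i)\le\df_\eps(Y)+\ex_Y(L_i).
\end{equation}
By Lemma~\ref{lem:menger}(ii), $G_Y-L_i$ has a family $\mathcal Q_i$ of $|S|$ disjoint dipaths from $N_Y(L_i)$ to $S$.
No arc of $G_Y$ enters $Y$, so at most $h$ of them meet $Y$.
By Lemma~\ref{lem:menger}(i), for every $z\in Y_i$ the family $\mathcal Q_i$ extends to a $(z,S)$-fan whose additional vertices lie in $L_i$, and hence outside $Y_{3-i}$.

\begin{claim}\label{clm:small}
We have $|U|\le4h$, and $G[Y]$ has a family $\mathcal P$ of $|U|$ disjoint $(U,Y_1)$-dipaths.
\end{claim}

\begin{proof}
Suppose that $|U|>4h$.
Lemma~\ref{lem:transfer} gives a refinement $(Y_1\cup Y_2,U^*)$ of $(Y,U)$ with $|U^*|\le|U|$.
Choose $\{i,j\}=\{1,2\}$ so that $|U^*\cap Y_j|\le|U|/2$.
Let $U'$ consist of $U^*\cap Y_j$ and the first vertex in $Y_j$ of each member of $\mathcal Q_i$ that meets $Y_j$.
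We show that $(Y_j,U')$ refines $(Y_1\cup Y_2,U^*)$.

Let $W\subseteq Y_j\sm U'$, and let $L$ be a $W$-deficient side trapping $(Y_1\cup Y_2,U^*)$.
If $L\cap Y_i=\emptyset$, then $N[L]\cap U^*\cap Y_i\subseteq N(L)\cap Y_i$, so $L$ traps $(Y_j,U')$.
Otherwise, extend $\mathcal Q_i$ to a fan from a vertex of $L\cap Y_i$ as above.
Each dipath of this fan meets $N(L)\sm Y_j$ or $N[L]\cap U'$.
Hence
\[
|N(L)\sm Y_j|+|N[L]\cap U'|\ge|S|>|N(L)\sm W|,
\]
and again $L$ traps $(Y_j,U')$.

Now $|U'|\le|U|/2+h<|U|-h$, so $\psi(|U'|)<\psi(|U|)-\sigma$.
By~\eqref{eq:Yi}, the pair $(Y_j,U')$ contradicts the choice of $(Y,U)$.
Thus $|U|\le4h$.

If $\mathcal P$ does not exist, then Lemma~\ref{lem:transfer} gives a refinement $(Y_1,U'')$ with $|U''|<|U|$.
Then $\psi(|U''|)<\psi(|U|)-m$, while $\df_\eps(Y_1)<\df_\eps(Y)+m$.
This is again a contradiction.
\end{proof}

For each dipath in $\mathcal P$ or $\mathcal Q_1$ that meets $Y_2$, put its first vertex in $Y_2$ into a set $U_2$, and put the successor of its last vertex in $Y_2$ into a set $S_2$.
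Then $|U_2|,|S_2|\le5h$ and $U\cap Y_2\subseteq U_2$.
Let $G_2$ be obtained from $G[Y_2\cup S_2]$ by deleting the arcs with tail in $S_2$.
Since $Y_2$ is extreme, $(G_2,S_2,Y_2)$ is a plain frame by the last assertion of Lemma~\ref{lem:menger}(i).
By~\eqref{eq:NY} and~\eqref{eq:Yi}, we have $|N(Y_2)|\le1.6K+161m\sigma$.
So every vertex of $Y_2$ has outdegree at least $0.4K+m\ge5h(m+2)+m$ in $G_2$.

Let $P$ be the dipath given by Lemma~\ref{lem:few} for this frame and the set $U_2$, and put $W=V(P)$.
Then $W\subseteq Y\sm U$.
In each of the families $\mathcal P$ and $\mathcal Q_1$ separately, cut out the segments running from the first vertex in $Y_2$ to the successor of the last one, and replace them by disjoint dipaths of $G_2-W$ joining the same two sets of ends.
This gives families $\mathcal P'$ in $G[Y]-W$ and $\mathcal Q'$ in $G-(L_1\cup W)$, each consisting of disjoint dipaths and having the same sets of initial and terminal vertices as before.

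Let $L$ be a $W$-deficient side.
The family $\mathcal Q'$ extends to a $(z,S)$-fan in $G-W$ for every $z\in Y_1$, so $L\cap Y_1=\emptyset$ by Lemma~\ref{lem:menger}(iii).
Hence each member of $\mathcal P'$ that starts in $N[L]$ meets $(N(L)\cap Y)\sm W$.
So $L$ does not trap $(Y,U)$, and $P$ is a solution.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section, $D$ is a $k$-strong digraph with vertex set $V$ and
\[
\delta^0(D)\ge2k+1000m^4\ge2k+323m\sigma,
\]
and we suppose that $D$ has no removable dipath of order $m$.
For a nonempty set $Z\subseteq V$, the connectivity and the degree condition give
\begin{align}
&|N(Z)|\ge k&&\text{if }N[Z]\ne V\text{ or }|V\sm Z|\ge k,\label{eq:conn}\\
&|Z|>k+3\sigma&&\text{if }|N(Z)|\le k+2\sigma.\label{eq:large}
\end{align}
Since $D-V(P)$ is not $k$-strong, every dipath $P$ of order $m$ has a \emph{barrier}, that is, a nonempty set $L\subseteq V\sm V(P)$ with $|N(L)\sm V(P)|<k$ and $N[L]\ne V$.
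Every barrier satisfies $|N(L)|<k+m$.

We first choose the direction in which to work.
A nonempty set $Z$ is \emph{admissible for} a set $H$ if $Z\subseteq N^-[H]$ and $H\not\subseteq N[Z]$.

\begin{definition}
A nonempty set $H$ is a \emph{host} of $D$ if
\begin{enumerate}
\item $N^-[H]\ne V$ and $|N^-(H)|\le k+2\sigma$,
\item $|N^-(H')|\ge|N^-(H)|$ for every nonempty $H'\subseteq H$, and
\item some set $Z$ with $|N(Z)|<k+m$ is admissible for $H$.
\end{enumerate}
\end{definition}

If $D$ or its reverse has a host, let $H$ be a smallest host of either digraph.
The theorem is invariant under reversal, so we may assume that $H$ is a host of $D$.
If neither digraph has a host, let $H=V$.
From now on, admissible means admissible for $H$.
In both cases some admissible set $Z$ has $|N(Z)|<k+m$, since for $H=V$ every barrier is admissible.
Nonempty subsets of admissible sets are admissible.

If $H\not\subseteq N[Z]$, then $N^-(H\sm N[Z])\subseteq(N^-(H)\sm Z)\cup(N(Z)\cap H)$.
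By (ii), or trivially when $H=V$, it follows that
\begin{equation}\label{eq:host}
|Z\cap N^-(H)|\le|N(Z)\cap H|\qquad\text{whenever }H\not\subseteq N[Z].
\end{equation}
In particular, every admissible set $Z$ satisfies $|Z|\le|N[Z]\cap H|<|H|$.

Choose pairwise disjoint admissible sets $A_1,\dots,A_t$ to maximize
\begin{equation}\label{eq:value}
\sum_{i=1}^t\bigl(k+2\sigma-|N(A_i)|\bigr).
\end{equation}
Then $t\ge1$, and for $1\le i\le t$,
\begin{equation}\label{eq:member}
|N(A_i)|\le k+2\sigma\qquad\text{and}\qquad|N(Z)|\ge|N(A_i)|\ \text{ for every nonempty }Z\subseteq A_i.
\end{equation}
Let $A_0=V\sm N^-[H]$.
This set is disjoint from $A_1,\dots,A_t$, it is empty exactly when $H=V$, and $N(A_0)\subseteq N^-(H)$.
We call the nonempty sets among $A_0,A_1,\dots,A_t$ \emph{parts}.
By~\eqref{eq:large}, each part has more than $k+3\sigma$ vertices.

\begin{claim}\label{clm:barrier}
Let $L$ be a barrier, and let $1\le i\le t$.
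\begin{enumerate}
\item If $L$ meets $A_i$, then $|N(L\cup A_i)|\ge k$.
\item $L$ meets some part. If $A_i$ is the only part it meets, then $|N(A_i)|<k+m$.
\end{enumerate}
\end{claim}

\begin{proof}
If (i) fails, then $R=V\sm N[L]$ is a nonempty subset of $N[A_i]$ by~\eqref{eq:conn}.
We have $N^-(R)\subseteq N(L)$, so $|N^-(R)|<k+m$ and $N^-[R]$ misses $L\cap A_i$.
By~\eqref{eq:member}, $A_i$ is a host of the reverse of $D$.
As $|A_i|<|H|$, this contradicts the choice of $H$.

For (ii), we may assume that $L\cap A_0=\emptyset$.
If $L$ is admissible, then (ii) holds because neither adding $L$ to the family nor replacing $A_i$ by $L$ can increase~\eqref{eq:value}.
Otherwise $H\subseteq N[L]$, so $H\ne V$ and $A_0$ is a part.
Suppose that $L$ misses $A_j$ for some $j\ge1$.
By~\eqref{eq:host}, we have $|A_j|\le|A_j\cap N(L)|+|N(A_j)\cap N[L]|$, and so
\[
|N(L\cup A_j)|\le|N(L)\sm A_j|+|N(A_j)\sm N[L]|\le|N(L)|+|N(A_j)|-|A_j|<k.
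\]
Since $L\cup A_j$ misses $A_0$, this contradicts~\eqref{eq:conn}.
Thus $L$ meets all of $A_1,\dots,A_t$.
If it meets only one part, then $t=1$, and the maximality of~\eqref{eq:value} gives $|N(A_1)|<k+m$.
\end{proof}

Next we select the vertices in each part that are needed by the other parts.
A set $L\subseteq V$ is \emph{aligned} if it contains at least one part, misses at least one part, and contains every part that it meets.
Its \emph{trace} $\tr(L)$ is the set of indices of the parts it contains.
Put $d(L)=|N(A_0)|$ if $0\in\tr(L)$, and $d(L)=k$ otherwise.
Thus $d(L)\le k+2\sigma$.

Every aligned set $L$ satisfies $|N(L)|\ge d(L)$.
If $0\notin\tr(L)$, this follows from~\eqref{eq:conn}.
Suppose that $0\in\tr(L)$, and let $L'=L\cup(N^-(H)\sm N[L])$.
If $H\not\subseteq N[L]$, then~\eqref{eq:host} gives $|N(L)|\ge|N(A_0)\sm L|+|N(L)\cap H|\ge|N(A_0)|$.
If $H\subseteq N[L]$, let $A_j$ be a part missed by $L$.
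Then $R=V\sm N[L]=L'\sm L$ is contained in $N^-(H)$.
If $R=\emptyset$, then $A_j\subseteq N(L)$.
If $R\ne\emptyset$, then all in-neighbors of a vertex of $R$ lie in $R\cup N(L)$, so $|N(L)|\ge\delta^0(D)-(k+2\sigma)$.
Either way, $|N(L)|\ge k+2\sigma$.

We may therefore choose a minimal set $U\subseteq A_1\cup\dots\cup A_t$ such that, with $F=(A_1\cup\dots\cup A_t)\sm U$,
\begin{equation}\label{eq:demand}
|N(L)\sm F|\ge d(L)\qquad\text{for every aligned set }L.
\end{equation}
Call an aligned set \emph{tight} if equality holds.
By minimality, each vertex of $U$ lies in $N(M)$ for some tight set $M$.
If $A_0$ is a part, then it is tight and $N[A_0]\cap F=\emptyset$.

Suppose that two tight sets $L$ and $M$ contain a common part and miss a common part.
Then $L\cap M$ and $L\cup M$ are aligned, and $d(L\cap M)+d(L\cup M)=d(L)+d(M)$.
By~\eqref{eq:submod} and~\eqref{eq:demand},
\begin{equation}\label{eq:tight}
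L\cap M\text{ and }L\cup M\text{ are tight, and }U\cap N(M)\subseteq N(L\cap M)\cup N(L\cup M).
\end{equation}

\begin{claim}\label{clm:count}
There is an index $i\ge1$ with $|U\cap A_i|\le k+2\sigma$.
\end{claim}

\begin{proof}
We may assume that $U\ne\emptyset$, so tight sets exist.
Let $L_0$ be a maximal tight set containing $A_0$, and let $I=\{1,\dots,t\}\sm\tr(L_0)$, which is nonempty.
For nonempty $J\subseteq I$, let $U(J)$ consist of the vertices of $U\cap\bigcup_{i\in J}A_i$ that lie in $N(M)$ for some tight set $M$ with $\tr(M)\subseteq J$.
We prove by induction on $|J|$ that $|U(J)|\le k(|J|-1)$.

Choose $M_1,\dots,M_r$ one after another, for as long as possible, so that $M_j$ is maximal among the tight sets whose trace is a proper subset of $J$ disjoint from all earlier traces.
Put $J_j=\tr(M_j)$.
Let $u\in U(J)\cap A_i$, and let $M$ be a tight set with $u\in N(M)$ and $\tr(M)\subseteq J$.
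Then $i\notin\tr(M)$, so $\tr(M)$ meets some $J_j$. Take the least such $j$.
Both $M$ and $M_j$ miss the parts contained in $L_0$, so~\eqref{eq:tight} applies to them.
If $i\in J_j$, then $u\in N(M\cap M_j)$, and hence $u\in U(J_j)$.
Otherwise the maximality of $M_j$ gives $M\cup M_j=M_j$, and hence $u\in N(M_j)$.

Let $s$ be the number of vertices of $U(J)$ in $\bigcup_jN(M_j)$.
Then $s\le kr$, and by induction $|U(J)|\le k(\sum_j|J_j|-r)+s$.
This suffices if the sets $J_j$ do not cover $J$.
If they do, then $\bigcup_jM_j$ is aligned and contains these $s$ vertices.
So~\eqref{eq:demand} gives $k\le kr-s$, which completes the induction.

Finally, let $u\in U\cap A_i$ with $i\in I$, and let $M$ be tight with $u\in N(M)$.
If $\tr(M)\subseteq I$, then $u\in U(I)$.
Otherwise $M$ and $L_0$ contain a common part and both miss $A_i$.
Then $M\subseteq L_0$ by~\eqref{eq:tight}, and $u\in N(L_0)$.
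Therefore $\sum_{i\in I}|U\cap A_i|\le k(|I|-1)+d(L_0)\le k|I|+2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=A_i$ be as in Claim~\ref{clm:count}, and put $U_0=U\cap A$ and $S=N(A)$.
Let $G$ be the digraph on $A\cup S$ formed by the arcs of $D$ with tail in $A$.
By~\eqref{eq:member}, $(G,S,A)$ is a plain frame, and $|S|,|U_0|\le k+2\sigma$.
We choose a dipath $P$ of order $m$ in $D[A\sm U_0]$ as follows.

If $|S|<k+m$, then the frame is cohesive.
Indeed, replacing $A$ by two disjoint sides of excess at most $m-1$ and $\sigma$ would increase~\eqref{eq:value} by at least $\sigma-2(m-1)>0$.
In this case let $P$ be a safe dipath given by Lemma~\ref{lem:cohesive}.
If $|S|\ge k+m$, let $P$ be a solution for $(A,U_0)$ given by Proposition~\ref{prop:plain} with $K=k+80m\sigma$.

Let $W=V(P)$, and let $L$ be a barrier for $P$.
If $L$ meets $A$, then submodularity and Claim~\ref{clm:barrier}(i) give
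\[
|N(L\cap A)\sm W|\le|N(L)\sm W|+|S|-|N(L\cup A)|<|S|,
\]
so $L\cap A$ is $W$-deficient.
This is possible only when $|S|\ge k+m$.
By Claim~\ref{clm:barrier}(ii), it follows in all cases that $L$ meets a part other than $A$.
We also have
\[
|L\cap U_0|\le|(N(L)\cap A)\sm(U_0\cup W)|.
\]
This is trivial if $L$ misses $A$, and otherwise it holds because $L\cap A$ does not trap $(A,U_0)$.
Writing $b(M)=|N(M)\sm(A\sm U_0)|$, we deduce that
\[
b(L\sm A)\le|N(L)\sm A|+|N[L]\cap U_0|\le|N(L)\sm W|<k.
\]

Starting from $M=L\sm A$, add to $M$ one at a time the parts $A_j$ with $j\ge1$ that it meets.
Since $A_j$ is disjoint from $A$,~\eqref{eq:member} gives $b(M\cap A_j)\ge b(A_j)$.
By submodularity $b(M\cup A_j)\le b(M)$, so we still have $b(M)<k$.
If $M$ now misses $A_0$, then it is aligned and $b(M)<d(M)$.
If $M$ meets $A_0$, then $b(M\cap A_0)=|N(M\cap A_0)|\ge k$, because $N[A_0]$ misses $F$.
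Hence $M\cup A_0$ is aligned and
\[
b(M\cup A_0)\le b(M)+|N(A_0)|-k<d(M\cup A_0).
\]
As $A\sm U_0\subseteq F$, both cases contradict~\eqref{eq:demand}.
Therefore $D$ has a removable dipath of order $m$.
\end{proof}

\end{document}
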